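\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dd}{\mathcal{D}}
\newcommand{\bb}{\mathcal{B}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\ttt}{\mathcal{T}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\scal}[1]{\langle #1\rangle}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem*{mth}{Main Theorem}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\begin{document}

\title[Bounded Hua-harmonic functions]{Boundary regularity of bounded
Hua-harmonic functions on tube domains: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bonami, Buraczewski, Damek, Hulanicki and Jaming proved that a bounded
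Hua-harmonic function on an irreducible symmetric tube domain is pluriharmonic
as soon as enough of its transversal derivatives are weakly bounded at the
boundary. We give a short proof, with the same number of derivatives. It rests on
Green's formula and on the positivity of the Euclidean Fourier transform of the
Poisson--Szeg\H{o} kernel.
\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a function on the unit ball of $\C^n$, $n\geq2$, annihilated by the
invariant Laplacian. Graham \cite{Gr} discovered that if $F$ is of class $C^n$ up
to the boundary, then $F$ is pluriharmonic (see also \cite{BBG}). Bonami,
Buraczewski, Damek, Hulanicki and Jaming \cite{BBDHJ} found the same phenomenon
in higher rank. Our purpose is to give a simpler proof of their theorem.

Let $\Omega$ be an irreducible symmetric cone of rank $r$ in a Euclidean space
$V$ of dimension $m=r+r(r-1)d/2$, and let
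$$
\dd=V+i\Omega .
$$
A smooth function $F$ on $\dd$ is \emph{Hua-harmonic} if
$\sum_{p,q}\partial\overline\partial F(E_p,\overline E_q)\,R(\overline E_p,E_q)=0$,
where $R$ is the curvature of the Bergman metric and $(E_p)$ is an orthonormal
frame of $T^{1,0}(\dd)$. By a theorem of Johnson and Kor\'anyi \cite{JK}, these
functions are the Poisson--Szeg\H{o} integrals.

The extreme rays of $\overline\Omega$ are generated by the primitive idempotents
$c$ of the Jordan algebra $V$. Given such a $c$, every point of $\dd$ is uniquely
of the form $w+ibc$, with $b>0$ and $w$ in a smooth open piece $\Sigma_c$ of
$\partial\dd$. Regularity is measured in the variable $b$.

\begin{mth}
Let $k=\bigl[\frac{(r-1)d+1}{2}\bigr]+1$, and let $F$ be a bounded Hua-harmonic
function on $\dd$. Assume that, for every primitive idempotent $c$ and every
$\psi\in C_c^\infty(\Sigma_c)$,
\begin{equation}\label{cond}
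\sup_{0<b<1}\Bigl|\int_{\Sigma_c}\partial_b^kF(w+ibc)\,\psi(w)\,dw\Bigr|<\infty .
\end{equation}
Then $F$ is pluriharmonic.
\end{mth}

This contains the main theorem of \cite{BBDHJ}, where $k$ is the same and the
bound is assumed for a larger class of test functions (see the remark in
Section \ref{sec:coord}). Of course \eqref{cond} holds if the derivatives of $F$
up to order $k$ are bounded.

The proof in \cite{BBDHJ} passes through an analogous theorem on one-dimensional
extensions of the Heisenberg group, which is of independent interest. It uses
Fourier inversion on the Heisenberg group, estimates for Laguerre functions, the
singularities of solutions of two hypergeometric equations, and a relative
fundamental solution of the Kohn Laplacian. It ends with the pluriharmonicity
criterion of \cite{BDH}. We need none of these. From \cite{BBDHJ} we keep the idea
of using a single Hua equation, attached to $c$, and of letting $c$ vary.

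Our argument has three steps. First, Green's formula turns \eqref{cond} into an
orthogonality relation which involves neither derivatives of $F$ nor limits at the
boundary. Next, by Wiener's theorem, this relation passes to each frequency $\xi$
in the spectrum of the boundary value of $F$. If
$\xi\notin\overline\Omega\cup(-\overline\Omega)$, we may choose $c$
\emph{orthogonal to $\xi$}. The Hua equation then contains an ordinary Laplacian
in place of a harmonic oscillator, and the relation fails by positivity. Finally,
a function with spectrum in $\overline\Omega\cup(-\overline\Omega)$ has a
pluriharmonic Poisson--Szeg\H{o} integral. Apart from basic facts on Jordan
algebras, we quote only the theorems of Johnson--Kor\'anyi and of Wiener. Neither
concerns boundary regularity.

The phenomenon has been studied by other methods. Trojan \cite{Tr} uses asymptotic
expansions. Chen and Li \cite{CLi} treat several families of classical domains by
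reduction to the ball, and Xiao \cite{X} has related results. Recently Chen and Liu
\cite{CLiu} treated all irreducible bounded symmetric domains, using $K$-types and
the full automorphism group. The theorems of \cite{CLi,CLiu} assume classical
smoothness on the closure of the bounded realization, whereas \eqref{cond} is a
distributional condition on transversal derivatives at finite boundary points.
Products of shifted operators, like the one in our first step, are familiar in
conformal geometry \cite{GW,FJO}. Our last step is a classical argument of
spectral synthesis (compare \cite[Section 7.5]{Ru1}).

Section 2 contains the preliminaries and expresses one Hua equation in the
coordinates $(w,b)$. The three steps are carried out in Section 3. A standard
computation on the Poisson--Szeg\H{o} kernel is recalled in the appendix.

\section{The Hua equation in special coordinates}

\subsection{Preliminaries on symmetric cones and Poisson--Szeg\H{o} integrals}

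We follow \cite{FK}. The space $V$ is a simple Euclidean Jordan algebra, with unit
$e$, determinant $\Delta$ and scalar product $\scal{x,y}=\tr(xy)$, and $\Omega$
consists of the elements with positive eigenvalues. The identity component $G$ of
the linear automorphism group of $\Omega$ acts transitively on $\Omega$. The
quadratic representation is the self-adjoint operator
$Q(\xi)y=2\xi(\xi y)-\xi^2y$. For $r=1$, Hua-harmonic means harmonic on a
half-plane, so we assume $r\geq2$.

\begin{notation}
We put $\gamma=(r-1)d/2$, so that $k-\gamma$ equals $1$ or $3/2$. The Fourier
transform on $V$ is $\widehat f(\xi)=\int e^{-i\scal{x,\xi}}f(x)\,dx$. The
\emph{spectrum} of $f\in L^\infty(V)$ is the support of the distribution
$\widehat f$.
\end{notation}

For $z\in\dd$, the integral $S(z)=\int_\Omega e^{i\scal{z,\omega}}d\omega$ is a
constant multiple of $\Delta(z/i)^{-m/r}$ \cite[Section VII.1]{FK}. The
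Poisson--Szeg\H{o} kernel is the probability density
\begin{equation}\label{kernel}
P_y(x)=\frac{|S(x+iy)|^2}{(2\pi)^mS(2iy)}
=C\Bigl(\frac{\Delta(y)}{|\Delta(x+iy)|^2}\Bigr)^{m/r},\qquad y\in\Omega .
\end{equation}
By Plancherel's formula,
$$
\widehat{P_y}(\xi)=\frac1{S(2iy)}\int_{\Omega\cap(\Omega-\xi)}
e^{-\scal{y,2\omega+\xi}}\,d\omega .
$$
The domain of integration is open and contains all large multiples of $e$. It is
all of $\Omega$ when $\xi\in\Omega$. Hence
\begin{equation}\label{positive}
0<\widehat{P_y}(\xi)\leq1\quad\text{for }\xi\in V,\qquad\quad
\widehat{P_y}(\xi)=e^{-\scal{y,\xi}}\quad\text{for }\xi\in\Omega .
\end{equation}

Here are the two theorems that we quote.

\begin{theorem}[Johnson--Kor\'anyi \cite{JK}]\label{th:JK}
Every bounded Hua-harmonic function on $\dd$ is of the form $F(x+iy)=f*P_y(x)$,
with $f\in L^\infty(V)$.
\end{theorem}

We call $f$ the boundary value of $F$. (The theorem is usually stated in the
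bounded realization, for arbitrary $F$, with a hyperfunction on the Shilov boundary
in place of $f$. Tested against polynomials, this hyperfunction is the limit of the
dilates $F(s\,\cdot)$ as $s\uparrow1$. It is therefore a bounded function when $F$
is bounded, and the Cayley transform gives the form above.)

\begin{theorem}[Wiener, see {\cite[Theorem 9.3]{Ru2}}]\label{th:W}
If $f\in L^\infty(V)$, $K\in L^1(V)$ and $f*K=0$, then $\widehat K$ vanishes on
the spectrum of $f$.
\end{theorem}

Poisson--Szeg\H{o} integrals satisfy the $V$-valued Hua equation
\begin{equation}\label{hua}
\bb F=0,\qquad\text{where}\quad\bb=Q(\nabla_x)y+Q(\nabla_y)y .
\end{equation}
Here, and whenever we substitute a gradient in a polynomial, the coefficients are
written to the left of the derivatives. Equation \eqref{hua} is verified in the
appendix.

\subsection{Special coordinates}\label{sec:coord}

Fix a primitive idempotent $c$. Multiplication by $c$ has eigenvalues
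$0,\frac12,1$, which gives the Peirce decomposition
$$
V=V_0\oplus V_{1/2}\oplus\R c,\qquad\dim V_{1/2}=2\gamma .
$$
We write $y=u+v+tc$ accordingly. Let $\Omega_0$ be the symmetric cone of the
subalgebra $V_0$. If $y\in\Omega$ then $u\in\Omega_0$. For $u\in\Omega_0$,
multiplication by $u$ is a positive definite operator $M_u$ on $V_{1/2}$, since
its eigenvalues are the halves of those of $u$ in $V_0$. We may thus define the
Schur complement
$$
b=t-\tfrac14\scal{M_u^{-1}v,v}.
$$
For $a\in V_{1/2}$, the Frobenius transformation $\tau(a)\in G$ relative to $e-c$
maps $u+bc$ to $u+2M_ua+(b+\scal{M_ua,a})c$ \cite[Lemma VI.3.1]{FK}. This equals $y$
when $a=\frac12M_u^{-1}v$. So $y\in\Omega$ if and only if $u\in\Omega_0$ and $b>0$.

We use $(x,u,v,b)$ as coordinates of $x+iy$, and let $\Sigma_c$ be the hypersurface
$\{u\in\Omega_0,\ b=0\}$. Its points are written
$w=(x,u,v)\in V\times\Omega_0\times V_{1/2}$, and $dw=dx\,du\,dv$. The point of
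$\dd$ with coordinates $(w,b)$ is $w+ibc$, and $dx\,dy=dw\,db$.

\begin{remark}
Let us check that the hypothesis of \cite{BBDHJ} implies \eqref{cond}. Complete $c$
to a Jordan frame with $c_r=c$. One of the special coordinate systems of
\cite{BBDHJ} is then $(s',b)\mapsto\phi(s')+ibc$. Here
$\phi(s')=s'\cdot i(e-c)\in\partial\dd$, and $s'$ runs over the subgroup
$S'\simeq\R^{2m-1}$ of the triangular affine group whose linear part fixes $c$.
Since $\phi(s')+ibc=s'\cdot i(e-c+bc)$ and the triangular affine group is simply
transitive on $\dd$, this system is a diffeomorphism of $S'\times(0,\infty)$ onto
$\dd$. Hence $\phi$ is a diffeomorphism of $S'$ onto $\Sigma_c$. In \cite{BBDHJ} the
bound is assumed for all Schwartz functions of $s'$. Taking compactly supported
ones, and absorbing the Jacobian of $\phi$, we get \eqref{cond}.
\end{remark}

Let $\sigma_y(\xi)=\scal{Q(\xi)y,c}=\scal{y,Q(\xi)c}$. If
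$\xi=\xi_0+\eta+\lambda c$ is the Peirce decomposition of $\xi$, the multiplication
rules for Peirce spaces give $Q(\xi)c=(e-c)\eta^2+\lambda\eta+\lambda^2c$. Thus
\begin{equation}\label{symbol}
\sigma_y(\xi)=\scal{M_u\eta,\eta}+\lambda\scal{v,\eta}+t\lambda^2 .
\end{equation}

\begin{lemma}\label{lem:L}
In the coordinates $(x,u,v,b)$, bounded Hua-harmonic functions are annihilated by
$$
\LL=b\partial_b^2-\gamma\partial_b+\scal{M_u\nabla_v,\nabla_v}+\sigma_y(\nabla_x).
$$
\end{lemma}

\begin{proof}
The component of $\bb$ along $c$ is $\sigma_y(\nabla_x)+\sigma_y(\nabla_y)$. In the
coordinates $(u,v,t)$,
$$
\sigma_y(\nabla_y)=\scal{M_u\nabla_v,\nabla_v}+\scal{v,\nabla_v}\partial_t+t\partial_t^2 .
$$
Passing to $(u,v,b)$ replaces $\partial_t$ by $\partial_b$ and $\nabla_v$ by
$\nabla_v-\frac12M_u^{-1}v\,\partial_b$. The mixed derivatives cancel and the
coefficient of $\partial_b^2$ becomes $b$. Differentiating the factor $v$ produces
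$-\frac12(\dim V_{1/2})\partial_b=-\gamma\partial_b$.
\end{proof}

\section{The main theorem on tube domains}

Throughout this section, $F$ satisfies the hypotheses of the Main Theorem and $f$
is its boundary value.

\subsection{An orthogonality relation for boundary-regular functions}

\begin{notation}
Given $c$, let $\ttt$ be the space of finite sums of products $\psi(w)\theta(b)$,
with $\psi\in C_c^\infty(\Sigma_c)$ and $\theta\in C_c^\infty(\R)$. These functions
need not vanish at $b=0$. The coefficients of $\LL$ are polynomials in $b$, so
$\ttt$ is stable under $\LL$ and $\partial_b$. We set
$$
T=(\LL+2k\partial_b)\cdots(\LL+4\partial_b)(\LL+2\partial_b)\LL .
$$
\end{notation}

\begin{proposition}\label{prop:orth}
For every primitive idempotent $c$ and every $\Psi\in\ttt$,
\begin{equation}\label{orth}
\int_\dd F\,(T\Psi)\,b^{k-\gamma-1}\,dw\,db=0 .
\end{equation}
\end{proposition}

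\begin{proof}
Let $\Psi_0=\Psi$ and $\Psi_{j+1}=(\LL+2j\partial_b)\Psi_j$, so that
$\Psi_{k+1}=T\Psi$. The functions
$$
g_j(b)=\int F\Psi_j\,dw,\qquad
W_j(b)=\int(F\,\partial_b\Psi_j-\Psi_j\,\partial_bF)\,dw
$$
are smooth for $b>0$ and vanish for large $b$. For fixed $b$, the last two terms
of $\LL$ are symmetric with respect to $dw$. Since $\LL F=0$, we obtain
$$
\int F\,\LL\Psi_j\,dw=\int(F\,\LL\Psi_j-\Psi_j\,\LL F)\,dw=bW_j'-\gamma W_j .
$$
Also $2\int F\,\partial_b\Psi_j\,dw=W_j+g_j'$. Therefore
$$
g_{j+1}=bW_j'+(j-\gamma)W_j+jg_j' .
$$
Define $U_0=W_0$ and $U_j=W_j+jU_{j-1}'$. The derivative of $bU'+(j-1-\gamma)U$ is
$bU''+(j-\gamma)U'$, so induction on $j$ gives
$$
g_{j+1}=bU_j'+(j-\gamma)U_j .
$$
In particular $b^{k-\gamma-1}g_{k+1}=(b^{k-\gamma}U_k)'$. The left side is
integrable on $(0,\infty)$ because $F$ is bounded. So the limit
$\ell=\lim_{b\to0}b^{k-\gamma}U_k(b)$ exists, and the integral in \eqref{orth}
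equals $-\ell$.

By integration in $b$, the bound \eqref{cond} holds also for the derivatives of
order less than $k$. Hence each $W_j$ has bounded derivatives on $(0,1)$ up to
order $k-1$, and so $W_k$ and $U_{k-1}$ are bounded there. It follows that
$\int_b^1U_k=\int_b^1(W_k+kU_{k-1}')$ stays bounded as $b\to0$. But
$U_k=(\ell+o(1))\,b^{\gamma-k}$ and $\gamma-k\leq-1$. Thus $\ell=0$.
\end{proof}

\subsection{The spectrum of the boundary value}

\begin{proposition}\label{prop:spec}
The spectrum of $f$ is contained in $\overline\Omega\cup(-\overline\Omega)$.
\end{proposition}

\begin{proof}
Suppose that the spectrum contains a point $\xi$ outside this set. In a suitable
Jordan frame, $\xi=\sum s_jc_j$ with $s_1>0>s_2$.

We first choose $c$. Take $\alpha,\beta>0$ with $\alpha+\beta=1$ and
$\alpha s_1+\beta s_2=0$. As $V$ is simple, the Peirce space $V_{12}$ is nonzero,
and its elements satisfy $h^2=\frac12|h|^2(c_1+c_2)$ \cite[Chapter IV]{FK}. Choose
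$h\in V_{12}$ with $h^2=\alpha\beta(c_1+c_2)$, and let
$$
c=\alpha c_1+\beta c_2+h .
$$
Then $c^2=c$ and $\tr c=1$, so $c$ is a primitive idempotent. In the decomposition
$\xi=\xi_0+\eta+\lambda c$ we have $\lambda=\scal{\xi,c}=0$. Moreover $\eta=2\xi c$
is nonzero, since $\scal{\xi c,c_1}=\alpha s_1$. By \eqref{symbol},
$$
\sigma_y(\xi)=\scal{M_u\eta,\eta}=:q(u)
$$
is positive and depends only on $u$.

We now transfer \eqref{orth} to the frequency $\xi$. For $\Psi\in\ttt$, let
$$
K(a)=\int_\dd P_y(x+a)\,T\Psi(x+iy)\,b^{k-\gamma-1}\,dx\,dy,\qquad a\in V .
$$
By Fubini's theorem, $K\in L^1(V)$ and
$$
f*K(a)=\int_\dd F(x+a+iy)\,T\Psi(x+iy)\,b^{k-\gamma-1}\,dx\,dy .
$$
This vanishes by Proposition \ref{prop:orth}, since translations in $x$ preserve
$\ttt$ and commute with $T$. So Theorem \ref{th:W} gives
$$
0=\widehat K(\xi)=\int_\Omega\int_Ve^{i\scal{x,\xi}}\,T\Psi(x+iy)\,dx\,d\mu(y),
\qquad d\mu=\widehat{P_y}(\xi)\,b^{k-\gamma-1}\,dy .
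$$
Take $\Psi=\varphi(x)\rho(y)$, where $\varphi\in C_c^\infty(V)$ and
$\widehat\varphi(-\xi)=1$. Integration in $x$ replaces $\sigma_y(\nabla_x)$ by $-q$,
and we get
\begin{equation}\label{freq}
\int_\Omega(B_k-q)\cdots(B_0-q)\rho\;d\mu=0,\qquad
B_j=b\partial_b^2+(2j-\gamma)\partial_b+\scal{M_u\nabla_v,\nabla_v}.
\end{equation}

Finally we show that \eqref{freq} cannot hold for all slowly varying $\rho$. Fix a
nonzero $\chi\geq0$ in $C_c^\infty(\Omega_0)$, and $\theta\geq0$ in
$C_c^\infty(-2,2)$ equal to $1$ on $[0,1]$. For $R\geq1$ put
$$
\rho_R=\chi(u)\,\theta(|v|^2/R)\,\theta(b/R),\qquad
N(R)=\int_{|v|^2<R,\ 0<b<R}\chi(u)\,d\mu .
$$
By \eqref{positive}, and since $\dim V_{1/2}=2\gamma$,
$$
0<N(1)\leq N(R)\leq CR^\gamma R^{k-\gamma}=CR^k .
$$
Each $B_j$ commutes with functions of $u$, and is homogeneous of degree $-1$ under
the dilations $(v,b)\mapsto(\sqrt R\,v,Rb)$. Expanding the product, we find that
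$$
\bigl|(B_k-q)\cdots(B_0-q)\rho_R-(-q)^{k+1}\rho_R\bigr|\leq CR^{-1}\chi(u),
$$
and the left side vanishes unless $|v|^2<2R$ and $b<2R$. As $q$ has a positive
lower bound on $\supp\chi$, Identity \eqref{freq} yields
$N(R)\leq CR^{-1}N(2R)$, with $C$ independent of $R$. Applying this $k+1$ times, we
obtain
$$
0<N(1)\leq N(R)\leq C'R^{-k-1}N(2^{k+1}R)\leq C''R^{-1},
$$
which is absurd for large $R$.
\end{proof}

\subsection{Pluriharmonicity}

\begin{proof}[End of the proof of the Main Theorem]
Let $E$ be the space of those $g\in L^\infty(V)$ whose Poisson--Szeg\H{o} integral
is pluriharmonic. It contains the constants and is stable under complex
conjugation. It is also stable under weak$^*$ limits of bounded sequences, because
the integrals then converge boundedly and pointwise, hence as distributions. We
must show that $f\in E$.

Suppose first that $g$ has compact spectrum contained in $\Omega$. Then $g=g*h$ for
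some $h$ with $\widehat h\in C_c^\infty(\Omega)$. By \eqref{positive},
$$
h*P_y(x)=(2\pi)^{-m}\int e^{i\scal{x+iy,\xi}}\,\widehat h(\xi)\,d\xi .
$$
This is holomorphic in $x+iy$, and rapidly decreasing in $x$, locally uniformly in
$y$. So $g*P_y(x)$ is holomorphic and $g\in E$. If $g$ has compact spectrum in
$\overline\Omega$, we apply this to $e^{i\scal{x,e}/n}g(x)$ and let $n\to\infty$ to
see that $g\in E$. By conjugation, the same holds with $-\overline\Omega$ in place
of $\overline\Omega$.

Now take $\varphi$ with $\widehat\varphi\in C_c^\infty(V)$ equal to $1$ near $0$,
and let $\varphi_s(x)=s^{-m}\varphi(x/s)$. The function
$$
f_n=f*\varphi_{1/n}-f*\varphi_n
$$
has compact spectrum not containing $0$. By Proposition \ref{prop:spec}, this
spectrum is the union of two disjoint compact sets, one in $\overline\Omega$ and the
other in $-\overline\Omega$. Smooth cut-offs on the Fourier side split $f_n$ into two
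bounded functions of the kind just considered, so $f_n\in E$. As $n\to\infty$,
$f*\varphi_{1/n}$ tends to $f$ weak$^*$. The functions $f*\varphi_n$ are uniformly
bounded and their gradients are $O(1/n)$, so a subsequence tends weak$^*$ to a
constant. Hence $f\in E$, that is, $F$ is pluriharmonic.
\end{proof}

\begin{remark}
Condition \eqref{cond} was used only to get $\ell=0$ in Proposition
\ref{prop:orth}. For this it suffices that the integral in \eqref{cond} be
$o\bigl(\int_b^1s^{\gamma-k}ds\bigr)$ as $b\to0$. Indeed, this rate is integrable,
so the integrals of lower order are still bounded, and $\int_b^1U_k$ is again
$o\bigl(\int_b^1s^{\gamma-k}ds\bigr)$. Thus boundedness in \eqref{cond} may be
relaxed to $o(\log\frac1b)$ when $(r-1)d$ is even, and to $o(b^{-1/2})$ when
$(r-1)d$ is odd.
\end{remark}

\appendix
\section{A computation on the Poisson--Szeg\H{o} kernel}

We verify the classical equation \eqref{hua}. Write $P(x+iy)=P_y(x)$. It is enough
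to show that $\bb P=0$: since $\bb$ commutes with translations in $x$, Fubini's
theorem then gives $\bb F=0$ in the sense of distributions, and $F$ is smooth.

For $g\in G$ we have $Q(g^*\xi)=g^*Q(\xi)g$ \cite[Section III.5]{FK}, and hence
$\bb(P\circ g)=g^*(\bb P)\circ g$. By \eqref{kernel}, $P\circ g$ is a constant
multiple of $P$. So we need only consider the points $z=x+ie$. There, in an
orthonormal basis $(e_p)$ of $V$,
$$
\bb=4\sum_{p,q}e_pe_q\,\partial_{z_p}\partial_{\overline z_q}.
$$
The gradient of $\log\Delta(y)$ is $y^{-1}$, and its Hessian at $e$ is
$-\mathrm{Id}$. Thus \eqref{kernel} gives, at $z=x+ie$,
$$
\nabla_z\log P=\frac mr\Bigl(\frac e{2i}-z^{-1}\Bigr)=\frac m{2ir}\,\overline z\,z^{-1},
\qquad
\partial_{z_p}\partial_{\overline z_q}\log P=-\frac m{4r}\,\delta_{pq}.
$$
The algebra generated by $x$ and $e$ is associative, so the product of
$\overline z\,z^{-1}$ with its conjugate is $e$. Therefore
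$$
\frac{\bb P}{P}=\frac{m^2}{r^2}\,e-\frac mr\sum_pe_p^2 .
$$
For $a\in V$, the number $\sum_p\scal{e_p^2,a}=\sum_p\scal{ae_p,e_p}$ is the trace of
multiplication by $a$, which is $\frac mr\tr a$ \cite[Section III.4]{FK}. So
$\sum_pe_p^2=\frac mr\,e$, and $\bb P=0$.

\begin{thebibliography}{BBDHJ}

\bibitem[BBG]{BBG} A. Bonami, J. Bruna and S. Grellier,
\emph{On Hardy, BMO and Lipschitz spaces of invariant harmonic functions in the
unit ball}, Proc. London Math. Soc. \textbf{77} (1998), 665--696.

\bibitem[BBDHJ]{BBDHJ} A. Bonami, D. Buraczewski, E. Damek, A. Hulanicki and
Ph. Jaming, \emph{Maximum boundary regularity of bounded Hua-harmonic functions on
tube domains}, J. Geom. Anal. \textbf{14} (2004), 457--486; arXiv:math/0402030.

\bibitem[BDH]{BDH} D. Buraczewski, E. Damek and A. Hulanicki,
\emph{Bounded pluriharmonic functions on symmetric irreducible Siegel domains},
Math. Z. \textbf{240} (2002), 169--195.

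\bibitem[CLi]{CLi} R.-Y. Chen and S.-Y. Li,
\emph{Graham theorem on bounded symmetric domains}, arXiv:1708.03434.

\bibitem[CLiu]{CLiu} R.-Y. Chen and S. Liu,
\emph{Boundary rigidity of line-bundle Shilov--Poisson transforms on bounded
symmetric domains}, arXiv:2610.08039.

\bibitem[FK]{FK} J. Faraut and A. Kor\'anyi,
\emph{Analysis on Symmetric Cones}, Oxford University Press, 1994.

\bibitem[FJ\O]{FJO} M. Fischmann, A. Juhl and B. {\O}rsted,
\emph{Shift operators, residue families and degenerate Laplacians},
arXiv:1806.02556.

\bibitem[GW]{GW} A. R. Gover and A. Waldron,
\emph{Boundary calculus for conformally compact manifolds}, arXiv:1104.2991.

\bibitem[Gr]{Gr} C. R. Graham,
\emph{The Dirichlet problem for the Bergman Laplacian I},
Comm. Partial Differential Equations \textbf{8} (1983), 433--476.

\bibitem[JK]{JK} K. D. Johnson and A. Kor\'anyi,
\emph{The Hua operators on bounded symmetric domains of tube type},
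Ann. of Math. \textbf{111} (1980), 589--608.

\bibitem[Ru1]{Ru1} W. Rudin, \emph{Fourier Analysis on Groups}, Interscience, 1962.

\bibitem[Ru2]{Ru2} W. Rudin, \emph{Functional Analysis}, 2nd ed., McGraw-Hill, 1991.

\bibitem[Tr]{Tr} B. Trojan,
\emph{Asymptotic expansions and Hua-harmonic functions on bounded homogeneous
domains}, Math. Ann. \textbf{336} (2006), 73--110.

\bibitem[X]{X} M. Xiao, \emph{Bergman-harmonic functions on classical domains},
Int. Math. Res. Not. (2021).

\end{thebibliography}

\end{document}
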